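\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\L{\Lambda}
\def\MM{{\mathbb M}}
\def\la{\langle}
\def\ra{\rangle}
\def\vep{\varepsilon}
\def\tr{\mathrm{tr}}
\def\Om{\Omega^+(8,2)}
\newcommand{\dih}[2]{DIH_{#1}(#2)}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\begin{center}
{\Large \bf Moonshine triples for all nine nodes of the extended $E_8$-diagram}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the triples $(x,y,z)$ in the Monster in which $x,y\in 2A$ and $z\in 2B$ commutes with $x$ and $y$. There are $35$ orbits. For each one we find the order of the centralizer, its quotient by $O_2$, and the associated configuration in the Leech lattice. This decides at every node of the extended $E_8$-diagram whether the ``half Weyl group'' of Glauberman and Norton arises from such a triple: it does if and only if the label of the node is $1$ or a prime. We also prove a modified relation, with a $2$-local subgroup in place of the centralizer of $z$, which holds at all nine nodes.
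\end{abstract}

\tableofcontents

\section{Introduction}

The product of two $2A$-involutions $x,y$ of the Monster $\MM$ lies in one of nine conjugacy classes. McKay noticed that the orders of these classes are the labels of the extended $E_8$-diagram (see \cite{Co}):
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccccccc}
&&&&&&&&&&3C&&&&\\
&&&&&&&&&&|&&&&\\
1A&-&2A&-&3A&-&4A&-&5A&-&6A&-&4B&-&2B
\end{array}
\]
We call the class of $xy$ the \emph{node} of $(x,y)$. Deleting it leaves a Dynkin diagram of rank $8$, with Weyl group $W$.

Glauberman and Norton \cite{GN} related $W$ to the subgroup structure of $\MM$. We use their proposal in the form recorded by Griess and Lam \cite{GL3C,GL36}: for a suitable $2B$-involution $z$ commuting with $x$ and $y$, the centralizer $C(x,y,z)$, taken modulo its largest normal $2$-subgroup, should resemble ``half'' of $W$.

Lam and Shimakura \cite{LS} treated the node $1A$. Griess and Lam confirmed the proposal for $3C$ in \cite{GL3C} and for $5A$ in \cite{GL5A}. The work closest to ours is their article \cite{GL36}. It shows that the triples $(x,y,z)$ form one orbit for $3A$ and two for $6A$, and that the proposal holds for $3A$ and fails for $6A$. We know of no such analysis for $2A$, $2B$, $4A$ or $4B$. At these nodes $z$ is far from unique, so the proposal can only be refuted by finding every choice. They account for $28$ of the $35$ orbits found below.

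\subsection{About the proof}

As in \cite{LS,GL36}, we use the description of the $2A$-involutions of $C(z)\cong 2^{1+24}.Co_1$ by norm $4$ vectors and $EE_8$-sublattices of the Leech lattice. We do not compute isometry groups of the lattices involved. Instead we view each triple from two sides.

For $2A$ and $4B$, we regard $z$ as an involution of $C(x,y)$, a central extension of a group of Lie type. The lattice decides which lifts of its involutions lie in $2B$ and which lifts are conjugate. For $2B$ and $4A$, the group $\la x,y\ra$ contains a $2B$-involution $z_0$. We count orbits in $C(z_0)$ and settle the remaining ambiguity in $C(z)$. This uses the classes of pure $2B$ four-groups, which are known \cite{MS,W}.

The arguments are by hand, given the results quoted in Section \ref{prelim}. They go node by node, and we do not claim to explain McKay's observation itself.

\subsection{Statements of main results}

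A \emph{triple} always means $(x,y,z)$ with $x,y\in 2A$ and $z\in 2B\cap C(x,y)$. For a finite group $X$ put $X^\flat=X/O_2(X)$. We write $X=2^a.L$ when $|O_2(X)|=2^a$ and $X^\flat\cong L$.

A $2A$-involution of $C(z)$ has \emph{type $A$} if it lies in $O_2(C(z))$. Otherwise it has \emph{type $E$}, and it determines an $EE_8$-sublattice of the Leech lattice. The \emph{position} of a triple is the pair of types of $x$ and $y$. When both have type $E$, with lattices $M$ and $N$, we give instead the relation $M=N$ or the type of $M+N$.

\begin{mthm}[Sections \ref{s2A}--\ref{sother}]\label{M1}
The Monster has exactly $35$ orbits on triples. Their positions and centralizers are given in Table \ref{T}.
\end{mthm}

\begin{table}[p]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
{\bf Orbit}&{\bf Position}&$C(x,y,z)$\\ \hline\hline
$1A.1$&$(A,A)$&$2^{24}.Co_2$\\
$1A.2$&$M=N$&$2^{26}.\Om$\\ \hline
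$2A.1$&$(A,A)$&$2^{23}.PSU(6,2)$\\
$2A.2,\ 2A.3$&$(A,E),\ (E,A)$&$2^{26}.Sp(6,2)$\\
$2A.4$&$M=N$&$2^{26}.Sp(6,2)$\\
$2A.5$&$\dih4{12}$&$2^{29}.(Sym_3\times 3^2{:}2)$\\ \hline
$2B.1$&$(A,A)$&$2^{24}.Co_2$\\
$2B.2$&$(A,A)$&$2^{33}.(M_{22}.2)$\\
$2B.3$&$M=N$&$2^{32}.Alt_8$\\
$2B.4,\ 2B.5$&$(A,E),\ (E,A)$&$2^{26}.Sp(6,2)$\\
$2B.6$&$\dih4{16}$&$2^{27}.Alt_8$\\
$2B.7,\ 2B.8$&$(A,E),\ (E,A)$&$2^{27}.Alt_8$\\
$2B.9$&$\dih4{12}$&$2^{29}.(Sym_3\times Sym_3)$\\
$2B.10$&$\dih4{16}$&$2^{30}.GL(3,2)$\\
$2B.11$&$\dih4{14}$&$2^{22}.Sym_6$\\ \hline
$3A$&$\dih6{14}$&$2^{11}.((3\times PSU(4,2)).2)$\\ \hline
$3C$&$\dih6{16}$&$2^{9}.Alt_9$\\ \hline
$4A.1$&$(A,A)$&$2^{23}.McL$\\
$4A.2,\ 4A.3$&$(A,E),\ (E,A)$&$2^{26}.Alt_7$\\
$4A.4$&$\dih4{14}$&$2^{22}.Sym_6$\\
$4A.5$&$\dih4{12}$&$2^{28}.(3^2{:}2)$\\
$4A.6$&$\dih8{16}$&$2^{16}.Alt_8$\\
$4A.7$&$\dih8{15}$&$2^{19}.(Sym_3\times Sym_3)$\\ \hline
$4B.1,\ 4B.2$&$(A,E),\ (E,A)$&$2^{16}.Sp(6,2)$\\
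$4B.3$&$\dih4{14}$&$2^{21}.Sym_6$\\
$4B.4$&$\dih8{15}$&$2^{19}.(Sym_3\times Sym_3)$\\
$4B.5$&$\dih8{16}$&$2^{19}.(Sym_3\times Sym_3)$\\ \hline
$5A$&$\dih{10}{16}$&$2^{9}.((Alt_5\times Alt_5).2)$\\ \hline
$6A.1$&$\dih6{14}$&$2^{11}.(PSU(4,2).2)$\\
$6A.2$&$\dih{12}{16}$&$2^{14}.(Sym_3\times 3^2{:}2)$\\ \hline
\end{tabular}
\caption{The $35$ orbits. In $3^2{:}2$, the involutions invert $3^2$.}\label{T}
\end{table}

Let $W^+$ be the rotation subgroup of $W$. We define the \emph{half Weyl group} of the node to be $H=(W^+)^\flat$:
\[
\begin{array}{|c|c|c|}\hline
\text{node}&\text{subdiagram}&H\\ \hline
1A&E_8&\Om\\
2A&E_7+A_1&Sp(6,2)\\
2B&D_8&Alt_8\\
3A&E_6+A_2&(3\times PSU(4,2)).2\\
3C&A_8&Alt_9\\
5A&A_4+A_4&(Alt_5\times Alt_5).2\\ \hline
4A&D_5+A_3&(Alt_5\times 3).2\\
4B&A_7+A_1&Sym_8\\
6A&A_5+A_2+A_1&Sym_6\times Sym_3\\ \hline
\end{array}
\]

\begin{mthm}[Proposition \ref{prime} and Proposition \ref{composite}]\label{M2}
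Let $x,y\in 2A$.

1. If $|xy|$ is $1$ or a prime, there is a triple $(x,y,z)$ with $C(x,y,z)^\flat\cong H$. One can choose $z$ so that $C(x,z)^\flat\cong\Om$ and the image of $C(x,y,z)$ in this group is, up to an automorphism of $\Om$, the image of $W^+$ in $Weyl(E_8)^+/\{\pm1\}$.

2. If $|xy|$ is composite, there is no triple $(x,y,z)$ for which the nonabelian composition factor of $W$ is a composition factor of $C(x,y,z)$.
\end{mthm}

Part 2 does not depend on how the word ``half'' is interpreted. The half Weyl groups of the three composite nodes are nevertheless present in $C(x,y)$.

\begin{mthm}[Theorem \ref{local}]\label{M3}
For every pair $x,y\in 2A$, there is a nontrivial $2$-subgroup $Z$ of $C(x,y)$ with $N_{C(x,y)}(Z)^\flat\cong H$.
\end{mthm}

\begin{center}
{\bf \large Notation and Terminology}

\medskip\small
\begin{tabular}{|c|l|}\hline
{\bf Notation}&{\bf Explanation}\\ \hline\hline
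$C(\cdots)$&centralizer in $\MM$\\ \hline
$Q_z$&$O_2(C(z))\cong 2^{1+24}$, for $z\in 2B$\\ \hline
$\L$, $\bar\L$&the Leech lattice and $\L/2\L$\\ \hline
$AA_n$, $DD_n$, $EE_8$&root lattices rescaled by $\sqrt2$\\ \hline
$P_M$, $t_M$&the orthogonal projection to the span of $M$, and $1-2P_M$\\ \hline
$\dih{n}{k}$&$M+N$, when it has rank $k$ and $|\la t_M,t_N\ra|=n$\\ \hline
$\bar S$, $\tilde S$&the image of $S\le\L$ in $\bar\L$, and the preimage of $\bar S$ in $Q_z$\\ \hline
$X_M$&the $2A$-involutions of $C(z)$ with lattice $M$\\ \hline
\end{tabular}
\end{center}

\section{Preliminary}\label{prelim}

If $Y\le X$, then $Y^\flat$ is a section of $X^\flat$. If $Y$ is normal in $X$, then $Y^\flat$ is isomorphic to the image of $Y$ in $X^\flat$. We use both facts without comment.

\begin{lem}\label{central}
Let $A$ be a central elementary abelian $2$-subgroup of a finite group $G$, and let $z\in G\setminus A$ be an involution with $k$ conjugates in $zA$. Let $J$ be the centralizer of $zA$ in $G/A$. Then $k$ divides $|A|$ and $C_G(z)/A$ is normal of index $k$ in $J$. Hence $C_G(z)^\flat$ is a normal subgroup of $J^\flat$ of index dividing $k$.
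\end{lem}

\begin{proof}
The map $gA\mapsto[z,g]$ is a homomorphism $J\to A$, with kernel $C_G(z)/A$ and image of order $k$.
\end{proof}

\begin{thm}[\cite{AS,LSe,Atlas}]\label{inv}
The centralizers of involutions in the following simple groups are, with one entry for each class:
\[
\begin{array}{ll}
{}^2E_6(2):&2^{21}.PSU(6,2),\quad 2^{24}.Sp(6,2),\quad 2^{27}.(Sym_3\times 3^2{:}Q_8);\\
F_4(2):&2^{15}.Sp(6,2),\quad 2^{15}.Sp(6,2),\quad 2^{20}.Sym_6,\quad 2^{18}.(Sym_3\times Sym_3);\\
Fi_{22}:&2.PSU(6,2),\quad 2^{10}.(PSU(4,2).2),\quad 2^{13}.(Sym_3\times 3^2{:}4);\\
Fi_{23}:&2.Fi_{22},\quad 2^2.(PSU(6,2).2),\quad 2^{11}.((3\times PSU(4,2)).2);\\
HN:&2.(HS.2),\quad 2^9.((Alt_5\times Alt_5).2);\\
Th:&2^9.Alt_9.
\end{array}
\]
\end{thm}

\subsection{The Leech lattice}

For the facts in this subsection see \cite{CS,Atlas,G}. We use the standard coordinates for $\L$ and omit the factor $1/\sqrt8$. The sign change on a Golay codeword $c$ is $\vep_c$.

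A nonzero class of $\bar\L$ has type $2$, $3$ or $4$, according as its minimal norm is $4$, $6$ or $8$. Classes of type $2$ are called \emph{short}. The group $Co_1$ is transitive on each of the following sets:
\begin{itemize}
\item short classes, with stabilizer $Co_2$;
\item classes of type $4$, with stabilizer $2^{11}{:}M_{24}$ for the \emph{standard class} of $(8,0^{23})$;
\item ordered pairs of short classes with short sum, with stabilizer $PSU(6,2)$;
\item ordered pairs of short classes with odd inner product, with stabilizer $McL$.
\end{itemize}
The short classes orthogonal to the standard class have shapes $(\pm4^2,0^{22})$ and $(\pm2^8,0^{16})$. There are $2$ on each pair of coordinates and $64$ on each octad.

There are three classes of involutions in $Co_1$, and none has centralizer of order divisible by $23$. The first consists of the images of the $t_M$ with $M\cong EE_8$; their lifts have trace $\pm8$. The second contains $\vep_\Delta$ for a dodecad $\Delta$, with trace $0$ and centralizer $2^{11}{:}M_{12}{:}2$. The lifts of the third have square $-1$, so they fix no short class.

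\begin{nota}\label{BK}
Let $M\cong EE_8$ be a sublattice of $\L$ and let $B=ann_\L(M)$, a Barnes--Wall lattice. Let $K\cong 2^{1+8}.\Om$ be the centralizer of $t_M$ in $Co_1$.

1. We have $(1-t_M)\L=M$. The fixed space of $t_M$ on $\bar\L$ is $\bar B=\bar M^\perp$, and it contains $\bar M$.

2. Give $\bar M=M/2M$ the quadratic form $\frac14(m,m)$ and $\bar B/\bar M$ the form $\frac12(b,b)$, both mod $2$. Then $K$ acts on each as $\Om$, with kernel $O_2(K)$.

3. The short classes in $\bar M$ are its $120$ nonsingular vectors. The other $2160$ short classes of $\bar B$ lie $16$ in each of the $135$ nonzero singular cosets $s\in\bar B/\bar M$. These $16$ are represented by mutually orthogonal vectors and form an orbit of $O_2(K)$.
\end{nota}

\begin{lem}\label{U}
Let $s=b+\bar M$ be a nonzero singular coset. Then $U=\{b^g-b\mid g\in O_2(K)\}$ is a totally singular $4$-space in $\bar M$, and the stabilizer $K_s$ of $s$ is the stabilizer of $U$.
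\end{lem}

\begin{proof}
The map $g\mapsto b^g-b$ is a homomorphism which depends only on $s$, so we may take $b$ short. Then $|U|=16$. The nonzero elements of $U$ have type $4$, so they are singular in $\bar M$. The group $K_s$ stabilizes $U$, and both stabilizers have index $135$.
\end{proof}

\subsection{Conformal vectors and the Monster}

Each $x\in2A$ is the Miyamoto involution of a unique conformal vector $e_x$ of central charge $\frac12$ in the Moonshine vertex operator algebra \cite{Mi}.

\begin{thm}[\cite{Co,GMS,LYY}]\label{pairs}
The ordered pairs $(x,y)$ with a given node form one orbit under $\MM$, and we have:
\[
\begin{array}{c|c|c||c|c|c}
xy&C(x,y)&2^{10}\la e_x,e_y\ra&xy&C(x,y)&2^{10}\la e_x,e_y\ra\\ \hline
1A&2.\mathbb B&256&4A&2^{23}.McL&8\\
2A&2^2.{}^2E_6(2)&32&4B&2.F_4(2)&4\\
2B&2^{24}.Co_2&0&5A&HN&6\\
3A&Fi_{23}&13&6A&2.Fi_{22}&5\\
3C&Th&4&&&
\end{array}
\]
The involution in $\la xy\ra$ lies in $2B$ for the node $4A$, and in $2A$ for $4B$ and $6A$.
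\end{thm}

For $z\in2B$ we have $C(z)/Q_z\cong Co_1$ and $Q_z/\la z\ra\cong\bar\L$. Commutators in $Q_z$ are given by the inner product mod $2$. Write $\bar p$ for the image of $p\in Q_z$, and call $p$ short if $\bar p$ is short. Elements over classes of types $2$, $3$, $4$ lie in $2A$, $4A$, $2B$, respectively \cite{Co}.

\begin{thm}[\cite{LS}; see also \cite{N}]\label{LS}
The $2A$-involutions of $C(z)$ are the short elements of $Q_z$ together with the sets $X_M$, one for each $EE_8$-sublattice $M$ of $\L$. Here $X_M$ consists of the $256$ involutions $w$ with
\[
e_w=\tfrac1{16}\omega_M+\tfrac1{32}\sum_{\alpha\in M,\ (\alpha,\alpha)=4}\sigma(\alpha),
\]
where $\sigma:\alpha\mapsto\pm e^\alpha$ is a multiplicative section over $M$. The set $X_M$ is a $Q_z$-class, it maps to $t_M$ in $Co_1$, and $X_Mz\subset2B$. For $w\in X_M$, the group $C(w,z)=2^{26}.\Om$ maps onto $K$ with kernel $\tilde B$.
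\end{thm}

Since $[Q_z,w]\le\tilde M$, a count gives $\tilde Mw=X_M\cup X_Mz$. So $w'\mapsto\overline{ww'}$ is a $C(w,z)$-equivariant bijection $X_M\to\bar M$, and the elements of $X_M$ commute. We also note that for $x\in2A\cap C(z)$,
\begin{equation}\label{test}
x\in Q_z\iff xz\in2A.
\end{equation}

The next lemma extends the inner product calculation used in \cite{GL36}.

\begin{lem}\label{ip}
If $x\in X_M$ and $y\in X_N$, then
\[
2^{10}\la e_x,e_y\ra=2\,\tr(P_MP_N)+\sum_{\alpha\in M\cap N,\ (\alpha,\alpha)=4}\chi(\alpha)
\]
for a character $\chi:M\cap N\to\{\pm1\}$. Every $\chi$ occurs as $y$ runs through $X_N$.
\end{lem}

\begin{proof}
The two sections differ on $M\cap N$ by a character, and $\la\omega_M,\omega_N\ra=\frac12\tr(P_MP_N)$. Every character of $M\cap N$ extends to $N$, because $M\cap N$ is a direct summand.
\end{proof}

\begin{lem}\label{comm}
Let $x\in X_M$ and $y\in X_N$, with $M\neq N$ and $(xy)^2\in Q_z$. Put $r=rank(M\cap N)$. Then $t_M$ and $t_N$ commute, $\tr(t_Mt_N)=4r-8$, and one of the following holds.

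1. $r=0$ and $xy\in2B$.

2. $r=2$ and $C(x,y,z)^\flat$ is a section of $Sym_6$.

3. $r=4$ and $C(x,y,z)^\flat$ is a section of $(Sym_3)^4$. In particular it is solvable and has no element of order $4$.
\end{lem}

\begin{proof}
We have $t_Nt_Mt_N=\pm t_M$, and traces show that the sign is $+$. The trace formula follows. By the classification in \cite{GL}, the pair $(M\cap N,\ ann_M(M\cap N))$ is $(0,EE_8)$, $(AA_1\perp AA_1,DD_6)$ or $(DD_4,DD_4)$. If $r=0$, then $M\perp N$ and $\la e_x,e_y\ra=0$.

The preimage in $O(\L)$ of the image of $C(x,y,z)$ in $Co_1$ stabilizes $M$ and $N$, and its kernel on $M$ is a $2$-group. Now use $O(D_6)^\flat\cong Sym_6$, $O(D_4)^\flat\cong Sym_3\times Sym_3$, and the fact that $O(A_1\perp A_1)$ is a $2$-group.
\end{proof}

\section{$2A$-triples}\label{s2A}

In this section $xy\in2A$ and $V=\la x,y\ra$, so that $C(x,y)/V\cong{}^2E_6(2)$.

\begin{lem}\label{2Aa}
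The triples with $V\cap Q_z\neq1$ form the four orbits $2A.1$--$2A.4$. For such a triple, $V\cap Q_{z'}\ne1$ for every $z'\in zV\cap2B$.
\end{lem}

\begin{proof}
Suppose $V\le Q_z$. Then $\bar x$, $\bar y$ and $\bar x+\bar y$ are short, and $Q_z$ is transitive on the four pairs of lifts of $\bar x,\bar y$. We get one orbit, with stabilizer $2^{23}.PSU(6,2)$.

Suppose $V\cap Q_z=\la v\ra$, where $v$ is $x$, $y$ or $xy$. Choose $w\in\{x,y\}\setminus\{v\}$, say $w\in X_M$. Then $wv\in X_M$, and it corresponds to a short class under the bijection $X_M\to\bar M$. The group $C(w,z)$ is transitive on these $120$ classes, with stabilizer $2^{26}.Sp(6,2)$. So each of the three choices of $v$ gives one orbit.

In all cases $zV$ contains a $2A$-involution, by (\ref{test}). It can be written $z'v'$ with $1\ne v'\in V$, and then $v'\in Q_{z'}$.
\end{proof}

\begin{thm}\label{2Ab}
There are five orbits of $2A$-triples. The triples with $V\cap Q_z=1$ form the single orbit $2A.5$.
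\end{thm}

\begin{proof}
Such triples exist by Lemma \ref{ex}(i). Take one, with $x\in X_M$ and $y\in X_N$. As $xy$ has type $E$, the trace of $t_Mt_N$ is $\pm8$. So $r=4$ in Lemma \ref{comm}, and $C(x,y,z)^\flat$ is solvable with no element of order $4$.

By Lemma \ref{central}, $zV$ lies in the third class of involutions of ${}^2E_6(2)$, and $C(x,y,z)^\flat$ has index dividing $k$ in $Sym_3\times3^2{:}Q_8$, where $k$ divides $4$. The only subgroup of $2\times Q_8$ of index at most $4$ without an element of order $4$ is $2\times Z(Q_8)$. Hence $k=4$ and $C(x,y,z)^\flat\cong Sym_3\times3^2{:}2$.

Since $k=4$, the four elements of $zV$ are conjugate in $C(x,y)$. So there is one orbit, and $|C(x,y,z)|=2^{27}\cdot432=2^{29}\cdot108$.
\end{proof}

\begin{lem}\label{down}
Let $(x,y,z)$ be a triple with node $4B$ or $6A$, and let $d$ be the involution in $\la xy\ra$. If $d\notin Q_z$, then $(x,d,z)$ lies in $2A.5$. Hence $C(x,y,z)^\flat$ is solvable and has no element of order $4$.
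\end{lem}

\begin{proof}
If $x$ or $y$ were in $Q_z$, then $(xy)^2$, and hence $d$, would be in $Q_z$; for $6A$ this is already impossible because $(xy)^2$ has order $3$. Also $xd$ is conjugate in $\la x,y\ra$ to $x$ or $y$. So $\la x,d\ra\cap Q_z=1$. Finally, $C(x,y,z)\le C(x,d,z)$.
\end{proof}

\section{$4B$-triples}

In this section $xy\in4B$ and $d=(xy)^2\in 2A$, so that $C(x,y)/\la d\ra\cong F_4(2)$.

\begin{thm}
There are five orbits of $4B$-triples, namely $4B.1$--$4B.5$.
\end{thm}

\begin{proof}
We first construct five triples. Let $M$ be the $EE_8$-lattice supported on an octad $O$, and take $y\in X_M$. Let $x\in Q_z$ lie over $\alpha=(2^8,0^{16})$, supported on an octad which meets $O$ in two points. Then $(xy)^2$ lies over the short class of $(1-t_M)\alpha=(4,4,0^{22})$, so $xy\in4B$. This is a triple in position $(A,E)$. Exchanging $x$ and $y$ gives one in position $(E,A)$. Lemma \ref{ex}(ii),(iii),(iv) gives triples in positions $\dih4{14}$, $\dih8{15}$ and $\dih8{16}$.

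The five positions are different. After conjugating so that the pair $(x,y)$ is the same in all five, we have pairwise nonconjugate $2B$-involutions $z_1,\dots,z_5$ of $C(x,y)$.

For $i=4,5$ we have $d\notin Q_{z_i}$. By Lemmas \ref{down} and \ref{central}, both $z_4$ and $z_5$ map into the fourth class of involutions of $F_4(2)$, the only one with solvable centralizer. The preimage of a class is a union of at most two classes. So the preimage of the fourth class is the union of the classes of $z_4$ and $z_5$, and $z_i$ is not conjugate to $z_id$.

For $i=1,2,3$ we have $d\in Q_{z_i}$, so $z_id\in2A$ by (\ref{test}). Thus the $2B$-involutions over the class of $z_i\la d\ra$ are exactly the conjugates of $z_i$. It follows that $z_1,z_2,z_3$ map to three different classes, none of them the fourth. All four classes of $F_4(2)$ are now accounted for, so there is no further orbit.

In each case $k=1$ in Lemma \ref{central}, so $C(x,y,z_i)$ is the full preimage of an involution centralizer in $F_4(2)$. The groups for $i=1,2$ are isomorphic by construction. So they come from the two classes with centralizer $2^{15}.Sp(6,2)$, and $z_3$ comes from the class with centralizer $2^{20}.Sym_6$.
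\end{proof}

\section{$2B$-triples}

In this section and the next, $z_0$ is the involution in $\la xy\ra$. It lies in $2B$, and we put $Q=Q_{z_0}$. Bars and tildes now refer to $Q$. We write $E$ for an $EE_8$-sublattice associated with $C(z_0)$, apply Notation \ref{BK} to $E$, and fix $w\in X_E$. The letters $M,N$ are kept for the lattices of $x,y$ with respect to $z$.

If $z\in Q$, then $23$ divides $|C(z_0,z)|$. If $z\notin Q$, it does not. By symmetry,
\begin{equation}\label{sym}
z\in Q_{z_0}\iff z_0\in Q_z .
\end{equation}

\subsection{Involutions of $C(z_0)$}

The following description is known \cite{MS,W}. We give a proof because we need the groups $C_Q(z)$ explicitly.

\begin{lem}\label{three}
Let $z\in C(z_0)\setminus Q$ be a $2B$-involution, and put $G=C(z_0,z)$.

If $z$ maps to $t_E$, there are two possibilities, and both occur.

{\rm(I)} The $Q$-class of $z$ is $X_Ez_0$. For $z=wz_0$ we have $G=C(z_0,w)$ and $C_Q(z)=\tilde B$.

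{\rm(II)} $z=qw$, where $q\in\tilde B$ lies over a nonzero singular coset $s\in\bar B/\bar E$. The $Q$-class of $z$ is $\tilde Ez$, the group $C_Q(z)=C_{\tilde B}(q)$ has order $2^{16}$, and $G$ maps onto $K_s$.

If $z$ maps to $\vep_\Delta$ for a dodecad $\Delta$, then the following holds, and this case also occurs.

{\rm(III)} All involutions in $Qz$ are $Q$-conjugate, $|C_Q(z)|=2^{12}$, and $G$ maps onto $2^{11}{:}M_{12}{:}2$. The element $z$ centralizes every short element of $Q$ whose class it fixes.
\end{lem}

\begin{proof}
Let $z=qw$ with $q\in Q$. Since $z^2=1$, the class $\bar q$ is fixed by $t_E$. So $q\in\tilde B=C_Q(w)$ and $q^2=1$. If $q\in\tilde E$, we have (I) by Theorem \ref{LS}. Otherwise $C_Q(z)$, which lies over the fixed space $\bar B$, is the subgroup $C_{\tilde B}(q)$ of index $2$ in $\tilde B$. So the $Q$-class of $z$ has $2^9$ elements. It is contained in $\tilde Ez$, hence equal to it, and a Frattini argument gives (II). Conversely every such $qw$ is an involution outside $X_E$, so it lies in $2B$.

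Now let $z$ map to $t=\vep_\Delta$. The vectors of $\L$ supported on $\Delta$ are generated by those of shape $(\pm4^2,0^{22})$ and by $(2^{12},0^{12})$. All of these lie in $(1-t)\L$: apply $1-t$ to vectors on octads meeting $\Delta$ in two points, and to $(-3,1^{23})$. So $(1-t)\bar\L$ has dimension $12$, equals the fixed space of $t$, and contains a class of type $3$.

Hence each involution of $Qz$ is $Q$-conjugate to $z$ or $zz_0$. Also each $p\in Q$ over the fixed space has the form $z^hz$ or $z^hzz_0$ with $h\in Q$, so it is inverted by $z$. If $p$ is short, it is therefore centralized by $z$. If $p$ has order $4$, then $z^p=zz_0$. So the $Q$-class of $z$ has $2^{13}$ elements, and (III) follows. Lemma \ref{ex}(ii) provides a $2B$-involution over an element of trace $0$.
\end{proof}

\subsection{The orbits}

Let $xy=z_0$. By (\ref{test}), $x$ is a short element of $Q$, and $y=xz_0$. For each class of $z$ in $C(z_0)$, we must find the orbits of $G=C(z_0,z)$ on the short elements of $C_Q(z)$. Since $z$ fixes $\bar x$, either $z\in Q$ or Lemma \ref{three} applies.

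\begin{thm}
There are eleven orbits of $2B$-triples, namely $2B.1$--$2B.11$.
\end{thm}

\begin{proof}
{\bf Case 0: $z\in Q$.} The choice $z=z_0$ gives $2B.1$. Otherwise we may take $\bar z$ to be the standard class. The group $Q$ is transitive on the four pairs of lifts of $\bar x,\bar z$, with stabilizer of order $2^{23}$. The group $2^{11}{:}M_{24}$ has two orbits on the possible classes $\bar x$. They are represented by $(4,4,0^{22})$ and $(2^8,0^{16})$, with stabilizers $2^{10}.(M_{22}.2)$ and $2^9.Alt_8$. This gives $2B.2$ and $2B.3$. The class $\bar x+\bar z$ is short in the first case and has type $4$ in the second.

\medskip\noindent
{\bf Case I: $z=wz_0$.} Suppose $\bar x\in\bar E$. Exactly one of $yz=xw$ and $xz=yw$ lies in $2A$. So the $240$ elements $x$ form two orbits of length $120$, with stabilizer $2^{26}.Sp(6,2)$. These are $2B.4$ and $2B.5$.

Suppose $\bar x\notin\bar E=\bar B^\perp$. Then $x$ and $y$ are conjugate in $\tilde B$, so $O_2(G)$ is transitive on the $32$ short elements over a singular coset $s$. The $4320$ elements $x$ form one orbit, and $C(x,y,z)^\flat\cong K_s^\flat\cong Alt_8$. This is $2B.6$.

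\medskip\noindent
{\bf Case II: $z=qw$.} Here $|G|=2^{31}|Alt_8|$. Let $R$ be the normal $2$-subgroup of $G$ consisting of the elements which map into $O_2(K)$. It maps onto $O_2(K)$, and $G/R$ is the stabilizer $2^6{:}Alt_8$ of $s$ in $\Om$. There are three possibilities for $\bar x$.

(a) $\bar x\in s$. Then $xz,yz\in\tilde Ew$, and exactly one of them lies in $2A$. The $32$ elements $x$ form two $G$-orbits of length $16$, and $R$ is transitive on each. These are $2B.7$ and $2B.8$.

(b) $\bar x$ lies in one of the $70$ other nonzero singular cosets $s'$ orthogonal to $s$. By Witt's theorem $G/R$ is transitive on these cosets, and the stabilizer of one has quotient $\Omega^+(4,2)\cong Sym_3\times Sym_3$ by its $O_2$. Since $\bar x\notin\bar E+\la\bar q\ra$, the elements $x$ and $y$ are conjugate in $C_Q(z)$. So $R$ is transitive on the $32$ short elements over $s'$. We get one orbit of length $2240$, which is $2B.9$.

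(c) $\bar x\in\bar E$. Let $U$ be as in Lemma \ref{U}. By Witt's theorem $G/R$ is transitive on the $120$ nonsingular vectors of $\bar E$, and the stabilizer of $\bar x$ induces on $U$ the full stabilizer $2^3{:}GL(3,2)$ of a hyperplane.

We claim that $x$ and $y$ are conjugate under $R$. Let $m\in E$ represent $\bar x$. As $U$ is its own annihilator in $\bar E$, there is $u\in U$ with $\frac12(u,m)$ odd. Choose $g\in C(z_0,w)$ mapping into $O_2(K)$ with $\bar q^g=\bar q+u$. It fixes $\bar x$, and so it fixes $x$, because $xw$ and $yw$ are not conjugate in $\MM$. Since $z^g\in\tilde Ez$, there is $p\in Q$ with $z^{gp}=z$. If $\lambda\in\L$ represents $\bar p$, then $(1-t_E)\lambda$ represents $u$. Hence $(\lambda,m)=\frac12((1-t_E)\lambda,m)$ is odd, and $x^{gp}=y$, as claimed. We get one orbit of length $240$, which is $2B.10$.

\medskip\noindent
{\bf Case III.} Here $|G|=2^{24}|M_{12}|$. A norm $4$ vector whose class is fixed by $\vep_\Delta$ is supported on $\Delta$ or on its complement, so it has shape $(\pm4^2,0^{22})$. The group $G$ is transitive on these $264$ classes. The stabilizer $G_1$ of $\bar x$ has $G_1^\flat\cong M_{10}.2$, of order $1440$, and $C(x,y,z)$ has index at most $2$ in $G_1$.

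We now look from $z$. The involutions $xz$ and $yz$ lie in $Qz$, so they are in $2B$. Thus $x$ and $y$ have type $E$, say with lattices $M$ and $N$. The order of $C(z_0,z)$ is prime to $7$. Exchanging the roles of $z$ and $z_0$ in Cases 0, I and II, we see that $z_0\notin Q_z$ and that $t_Mt_N$ does not have trace $\pm8$. So $r=2$ in Lemma \ref{comm}, and $C(x,y,z)^\flat$ is a section of $Sym_6$. Therefore the index is $2$ and $C(x,y,z)^\flat\cong Sym_6$. We get one orbit of length $528$, which is $2B.11$.

\medskip\noindent
{\bf Positions.} In each case the order of $C(x,y,z)$ follows from the orbit length. The types of $x$ and $y$ follow from (\ref{test}); in Cases I and II, $xz\in2A$ requires $xz\in\tilde Ew$. Both have type $E$ exactly in the orbits $2B.3$, $2B.6$, $2B.9$, $2B.10$ and $2B.11$. By (\ref{sym}), $M=N$ only in $2B.3$. In $2B.6$ and $2B.10$ the centralizer has order divisible by $7$, so $r=0$. A $2B$-triple with $r=4$ exists by Lemma \ref{ex}(i), and it can only lie in $2B.9$.
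\end{proof}

\section{$4A$-triples}\label{s4A}

Let $xy\in4A$, $z_0=(xy)^2$ and $D=\la x,y\ra$. Since $xz_0$ and $yz_0$ lie in $2A$, both $x$ and $y$ are short elements of $Q$, and $(\bar x,\bar y)$ is odd. We have $Q=D\circ C_Q(D)$, and $C(x,y)$ maps onto $McL$.

\begin{thm}
There are seven orbits of $4A$-triples, namely $4A.1$--$4A.7$.
\end{thm}

\begin{proof}
The choice $z=z_0$ gives $4A.1$.

\medskip\noindent
{\bf Case 1: $z\in Q$ and $z\ne z_0$.} The classes $\bar x,\bar y,\bar z$ are independent. So $Q$ is transitive on their eight triples of lifts, with stabilizer of order $2^{22}$. Take $\bar z$ to be the standard class. We need the orbits of $2^{11}{:}M_{24}$ on pairs $(\bar x,\bar y)$ of short classes which are orthogonal to $\bar z$ and have odd inner product.

Inspecting the shapes leaves three kinds of pairs of supports. In each kind the supports overlap. So the sign changes which fix $\bar x$ and $\bar y$ correspond to the codewords disjoint from both supports.

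(a) One support is an octad $O$ and the other is $\{i,j\}$, with $i\in O$ and $j\notin O$. There are $2\cdot64=2^7$ pairs with these supports, and $2^4$ codewords avoid $O\cup\{j\}$. So $2^{11}$ is transitive on the pairs. The group $M_{24}$ is transitive on the choices of $(O,i,j)$, with stabilizer $Alt_7$. The two orderings give $4A.2$ and $4A.3$.

(b) The supports are octads $O,O'$ meeting in two points. Of the $64^2$ pairs, $2^{11}$ have odd inner product. The complement of $O\cup O'$ is properly contained in a dodecad, so it contains no nonzero codeword. Hence $2^{11}$ acts regularly on the pairs. The group $M_{24}$ is transitive on the choices of $(O,O')$, with stabilizer $Sym_6$. This gives $4A.4$.

(c) The supports are octads $O,O'$ meeting in a tetrad $T$. The inner product is odd exactly when the product of the two signs at one point $i\in T$ differs from the product at the other three. For given $(O,O',i)$ there are $2^9$ pairs, and $2^2$ codewords avoid $O\cup O'$. So $2^{11}$ is transitive on the pairs. The group $M_{24}$ is transitive on the choices of $(O,O',i)$. The stabilizer is the subgroup of the sextet group $2^6{:}3.Sym_6$ which fixes $i$ and each of the three tetrads in $O\cup O'$. It is $2^4{:}3.Sym_3$, and $3.Sym_3\cong3^2{:}2$ because odd permutations of the tetrads invert the normal $3$. This gives $4A.5$.

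\medskip\noindent
{\bf Case 2: $z\notin Q$.} The group $McL$ has one class of involutions, with centralizer $2.Alt_8$ and trace $8$ on $\L$ \cite{Atlas}. So we may assume that $z$ maps to a fixed $t_E$, with $\bar x,\bar y\in\bar B$. The images of $\bar x,\bar y$ in $\bar B/\bar E$ form a hyperbolic pair. Its annihilator $Y_0$ is a $6$-dimensional space of plus type. The group $2.Alt_8$ acts on $Y_0$ with a $2$-group as kernel, so it induces $\Omega^+(6,2)\cong Alt_8$.

As $Q=D\circ C_Q(D)$, the $Q$-class of $z$ is a $C_Q(D)$-class. By Lemma \ref{three}, this class is $X_Ez_0$, or it is one of $35$ classes indexed by the nonzero singular vectors $s\in Y_0$.

In the first case $|C_Q(D,z)|=2^{15}$ and $C(x,y,z)$ maps onto $2.Alt_8$. This gives $4A.6$. In the second case $|C_Q(D,z)|=2^{14}$, and $Alt_8$ is transitive on the $35$ vectors, with stabilizer $2^4{:}(Sym_3\times Sym_3)$. This gives $4A.7$.

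\medskip\noindent
{\bf Positions.} In Case 1, $xz\in2A$ if and only if $\bar x$ is supported on two coordinates. In Case 2, $xz\in2A$ would force $\bar x\in\bar q+\bar E$, where $z=qw$. This is impossible, since $\bar y$ is orthogonal to $\bar q$ and $\bar E$. The same holds for $y$, and this gives the types.

In $4A.4$ and $4A.5$ we have $z_0\in Q_z$ by (\ref{sym}), and $M\ne N$ because $x$ and $y$ do not commute. Lemma \ref{comm} gives $r=2$ for $4A.4$. The $4A$-triple of Lemma \ref{ex}(i) must then lie in $4A.5$.

In $4A.6$ and $4A.7$ we have $z_0\notin Q_z$, so $M\ne t_NM$. Lemma \ref{comm} applies to $(x,x^y,z)$ and shows that $t_Mt_N$ has order $4$. In $4A.6$ the order of $C(x,x^y,z)$ is divisible by $7$, so $M\cap N\le M\cap t_NM=0$. The $4A$-triple of Lemma \ref{ex}(iii) must then lie in $4A.7$.
\end{proof}

\section{The other five nodes}\label{sother}

These rows of Table \ref{T} come from earlier work, with small additions.

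For $1A$, the two orbits are given by Theorem \ref{LS}.

For $3A$, $3C$ and $5A$, triples in the stated positions exist by \cite{GL36,GL3C,GL5A}. In any triple with one of these nodes, $x$ has type $E$, because $\la x,y\ra$ is not a $2$-group. So $|C(x,y,z)|$ is prime to $11$. By Theorem \ref{inv}, this leaves exactly one class of involutions in each of $Fi_{23}$, $Th$ and $HN$, with the stated centralizer.

For $6A$, the two orbits, their positions and the centralizer in $6A.1$ are given by \cite[Main Theorems 2 and 3]{GL36}. In $6A.2$ we have $(xy)^3\notin Q_z$. By Lemmas \ref{down} and \ref{central}, $z$ maps to the third class of $Fi_{22}$, and $C(x,y,z)^\flat$ is a subgroup of index at most $2$ in $Sym_3\times3^2{:}4$ with no element of order $4$. So it is $Sym_3\times3^2{:}2$, we have $k=2$, and $|C(x,y,z)|=2^{16}3^3$. This order agrees with \cite[Main Theorem 4]{GL36}.

The proof of Main Theorem \ref{M1} is complete.

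\section{Half Weyl groups}

\begin{prop}\label{prime}
The triples in $1A.2$, $2A.4$, $2B.3$, $3A$, $3C$ and $5A$ satisfy part 1 of Main Theorem \ref{M2}.
\end{prop}

\begin{proof}
In these orbits $x$ has type $E$. Let $L$ be the image of $C(x,y,z)$ in $C(x,z)^\flat\cong\Om$, and let $L'$ be the image of $W^+$. Then $L^\flat\cong C(x,y,z)^\flat$ and $(L')^\flat\cong H$, so it suffices to compare $L$ with $L'$.

In the first three orbits $y\in X_M$, and $L$ is the stabilizer of $\overline{xy}\in M/2M$. This vector is zero, nonsingular or singular, respectively. Its stabilizer is the image of the rotation group of $E_8$, $E_7+A_1$ or $D_8$.

For the other three we use the maximal subgroups of $\Om$ \cite{Atlas}. The only ones involving $Alt_9$ are isomorphic to $Alt_9$. The only ones of order divisible by $3^5\cdot5$ are $(3\times PSU(4,2)){:}2$. The only ones of order divisible by $25$ are $(Alt_5\times Alt_5){:}2^2$. Each type forms three classes, permuted transitively by triality. For $3C$ and $3A$, both $L$ and $L'$ are maximal subgroups of the relevant type, by their orders. For $5A$, each is the subgroup of index $2$ in $(Alt_5\times Alt_5){:}2^2$ which normalizes both factors; for $L$, the factors are normal by \cite{GL5A}.
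\end{proof}

\begin{prop}\label{composite}
Part 2 of Main Theorem \ref{M2} holds.
\end{prop}

\begin{proof}
The nonabelian composition factor of $W$ is $Alt_5$ for $4A$, $Alt_8$ for $4B$ and $Alt_6$ for $6A$. By Table \ref{T}, the ones which occur in the groups $C(x,y,z)$ are $McL$, $Alt_6$, $Alt_7$, $Alt_8$ for $4A$; $Sp(6,2)$, $Alt_6$ for $4B$; and $PSU(4,2)$ for $6A$.
\end{proof}

\begin{thm}\label{local}
For every node, $C(x,y)$ has a nontrivial $2$-subgroup $Z$ with $N_{C(x,y)}(Z)^\flat\cong H$.
\end{thm}

\begin{proof}
If $|xy|$ is $1$ or a prime, take $Z=\la z\ra$ with $z$ as in Proposition \ref{prime}.

\medskip\noindent
{\bf The node $4A$.} Use the notation of Case 2 in Section \ref{s4A}. Choose $\bar E<Y<\bar B$ so that $Y/\bar E$ is a $2$-space in $Y_0$ with no nonzero singular vector. Let $Z$ be the preimage of $Y$ in $Q$. Then $Z\le C(x,y)$, and $N_{C(x,y)}(Z)$ is the full preimage of the stabilizer of $Y$ in $McL$.

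This stabilizer preserves $Y\cap Y^\perp=\bar E$ and its $120$ short classes. So it centralizes $t_E$ and lies in $2.Alt_8$. Hence $N_{C(x,y)}(Z)^\flat$ is the stabilizer of $Y/\bar E$ in $\Omega^+(6,2)$. That is the even part of $O^-(4,2)\times O^-(2,2)\cong Sym_5\times Sym_3$, which is $H$.

\medskip
For $4B$ and $6A$, it suffices to find a $2$-subgroup $Z_0$ of the simple group $F=C(x,y)^\flat$ with $N_F(Z_0)^\flat\cong H$, and to let $Z$ be its preimage.

\medskip\noindent
{\bf The node $4B$.} Let $P=R{:}Sp(6,2)$ be a maximal parabolic subgroup of $F=F_4(2)$ with this Levi factor, where $R=O_2(P)$. Then $Z(R)$ is the natural module for $O(7,2)\cong Sp(6,2)$ \cite{CKS}. Let $Z_0$ be a nondegenerate hyperplane of plus type in $Z(R)$. Then $N_P(Z_0)=R{:}O^+(6,2)\cong R{:}Sym_8$.

By the Borel--Tits theorem, $N_F(Z_0)$ lies in a proper parabolic subgroup $P'$. The group $(P\cap P')R$ is parabolic \cite[Section 2.8]{Ca}, and it equals $P\cap P'$ because $R\le P'$. No proper parabolic subgroup of $Sp(6,2)$ contains $Sym_8$. So $P\cap P'=P$, whence $P'=P$ and $N_F(Z_0)^\flat\cong Sym_8$.

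\medskip\noindent
{\bf The node $6A$.} The group $F=Fi_{22}$ has a maximal subgroup $Y{:}Sp(6,2)$, where $Y=C_F(Y)$ is the natural module. For $1\ne a\in Y$ we have $C_F(a)/R\cong Weyl(E_6)$, where $R=O_2(C_F(a))\cong2\times2^{1+8}$ \cite{Atlas}. Let $Z_0=\la a,b\ra$ be a hyperbolic plane in $Y$. Its normalizer contains $Y{:}(Sym_3\times Sym_6)$. So it suffices to prove that $|C_F(Z_0)^\flat|\le720$.

The image of $C_F(Z_0)$ in $Weyl(E_6)$ involves $Sym_6$. By the list of maximal subgroups, it lies in $2\times Sym_6$ or contains $PSU(4,2)$. In the first case we are done.

In the second case the image of $b$ centralizes $PSU(4,2)$, so $b\in R$. The $32$ vectors of $Y$ not orthogonal to $a$ are conjugate to $b$ in $C_F(a)$, and they generate $Y$. So $Y\le R$. The commutator subgroup $R'$ is central in $R$, so $R'\le C_F(Y)=Y$. Thus $R$ normalizes $Y$ and acts on it by symplectic transvections with center $R'$. There is only one such transvection, so $|R|\le2^7$, a contradiction.
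\end{proof}

\appendix

\section{Four pairs of $EE_8$-sublattices}

The existence of these pairs is part of \cite{GL}. We give short constructions which display the invariants we need.

\begin{lem}\label{ex}
The Leech lattice has pairs $(M,N)$ of $EE_8$-sublattices as follows. Each listed node occurs for some $x\in X_M$ and $y\in X_N$.
\[
\begin{array}{c|c|c|c|c|c}
&M+N&M\cap N&\tr(P_MP_N)&2^{10}\la e_x,e_y\ra&xy\\ \hline
{\rm(i)}&\dih4{12}&DD_4&4&32,\ 8,\ 0&2A,\ 4A,\ 2B\\
{\rm(ii)}&\dih4{14}&AA_1\perp AA_1&2&8,\ 4,\ 0&4A,\ 4B,\ 2B\\
{\rm(iii)}&\dih8{15}&AA_1&3&8,\ 4&4A,\ 4B\\
{\rm(iv)}&\dih8{16}&0&2&4&4B
\end{array}
\]
In {\rm(i)} and {\rm(ii)} we have $(xy)^2\in Q_z$. In {\rm(iii)} and {\rm(iv)} we do not.
\end{lem}

\begin{proof}
Let $M$ be the lattice supported on an octad $O$, so that $t_M=\vep_O$. For (i) and (ii), let $N$ be supported on an octad meeting $O$ in four or two points.

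For (iii) and (iv), let $t_N$ be an involution $\pi\in M_{24}$ of cycle type $1^82^8$, with fixed octad $O_0$. Then $\tr(P_MP_N)=\frac12|O\setminus O_0|$. If $O$ contains no $2$-cycle of $\pi$, then $M\cap N=0$. If it contains exactly one, then $M\cap N\cong AA_1$.

Five octads contain a given $2$-cycle and two given points of $O_0$, and two of them meet $O_0$ in no further point. Let $O$ be one of these two. If $O$ contained a second $2$-cycle, then $|O\cap\pi O|\ge6$, so $\pi O=O$. Then $\pi$ would induce an odd permutation of $O$, which is impossible in $M_{24}$. This gives (iii).

There are $280$ octads meeting $O_0$ in four points, and each $2$-cycle lies in $14$ of them. As $8\cdot14<280$, one of them contains no $2$-cycle. This gives (iv). In both (iii) and (iv), $(t_Mt_N)^2$ is the sign change on the octad $O+\pi O$.

The character sums of Lemma \ref{ip} are $24,0,-8$ for $DD_4$; $4,0,-4$ for $AA_1\perp AA_1$; and $\pm2$ for $AA_1$. The nodes now follow from Theorem \ref{pairs}. The class $3C$ is excluded because $xy$ has image of even order in $Co_1$.
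\end{proof}

\section{A numerical check}

This appendix is not used in the proofs. Fix $x$ and $z$. The indices $|C(x,z):C(x,y,z)|$ from Table \ref{T} must add up to the number of possible $y$. There are $196560$ of type $A$ and $256\cdot46621575$ of type $E$.

For the orbits in positions $(A,A)$ and $(E,A)$, the sums are
\[
1+1+9200+93150+94208=196560,
\]
\[
120+120+4320+69120+122880=196560.
\]
When $x$ and $y$ both have type $E$, we add the indices for each position and divide by $256$:
\[
\begin{array}{lr|lr}
M=N&1&\dih6{16}&491520\\
\dih4{12}&12600&\dih8{15}&4838400\\
\dih4{14}&60480&\dih8{16}&2453760\\
\dih4{16}&270&\dih{10}{16}&12386304\\
\dih6{14}&573440&\dih{12}{16}&25804800
\end{array}
\]
The total is $46621575$, as required.

\end{document}
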